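\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[hmargin=2.7cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,dsfont}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\mathrm{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\mathcal{G}_{\eps}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\GG}{\mathsf{G}}
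\newcommand{\PP}{\mathbb{P}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\Ko}{\mathcal{K}_0}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\numberwithin{equation}{section}

\begin{document}
\title{Quasi-Classical Dynamics without A Priori Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasi-classical limit, Wigner measures, Nelson model, Pauli-Fierz model, polaron.}

\begin{abstract}
We ask which initial states of a particle-field system follow the effective dynamics in the quasi-classical limit. For the Nelson model with cutoff and the Pauli-Fierz model with smooth cutoff, every family converging to a state-valued probability measure does so, in trace norm. For the polaron and the renormalized Nelson model, tightness of the rescaled number of excitations is sufficient, and a counterexample in three dimensions shows that this number cannot be allowed to diverge, however slowly. For the Nelson model with cutoff we also prove an error bound of order $\eps t^2$, valid for all states and with optimal constant.
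\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

This paper concerns finitely many quantum particles coupled, with strength $\sqrt\eps$, to a bosonic field carrying about $1/\eps$ excitations. As $\eps\to0$ the field should turn into a classical, possibly random, external force. This quasi-classical regime was formulated in terms of Wigner measures in \cite{CF}, building on the infinite dimensional semiclassical analysis of \cite{AN}.

The dynamical limit for general, entangled, states was obtained by Correggi, Falconi and Olivieri \cite[Theorem 1.6]{CFO} for the regularized Nelson, Pauli-Fierz and polaron models. They assume a uniform bound on a moment of the number operator and, in the last two models, on the energy. Their convergence is weak-$*$ and has no rate. It extends to bounded particle observables under a compactness condition at later times, which they verify for trapped particles \cite[Corollary 1.7, Remark 1.10]{CFO}. We remove the energy bound and the trapping, remove or optimally weaken the number bound, obtain convergence in trace norm, and include the Nelson model without ultraviolet cutoff.

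Other dynamical results concern special states or systems. Ginibre, Nironi and Velo \cite{GNV} treated the renormalized Nelson model for coherent states of finite classical energy. Quantitative results for polarons with coherent phonon states begin with \cite{FS}, and spin systems are studied in \cite{AJN,CFFM}. Point charges are considered in \cite{BCFF}, at the level of the Hamiltonian averaged over the field. That paper also announces a work, which we have not seen, on the commutation of Nelson's renormalization with the quasi-classical limit.

The rest of this section contains the setting and the results. In \S\ref{sec:analysis} we collect the semiclassical tools, and in \S\ref{sec:effective} we construct the effective dynamics. The central step is an approximation of the microscopic propagator in operator norm. It is proved in \S\ref{sec:propagator} for the models with cutoff, and yields the convergence of states in \S\ref{sec:proof}. The models without cutoff are treated in \S\ref{sec:singular}. The counterexample and the error bound are in \S\ref{sec:optimal}.

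\subsection{Notation and Quasi-Classical States}

The particle space is $\HH=L^2(\R^{dN})$, with momenta $p_j=-i\nabla_j$. The field space $\KK$ is the symmetric Fock space over $\hh=L^2(\R^d)$, or over $L^2(\R^d;\mathbb C^{d-1})$ for photons. We use
\[
[a_\eps(f),a^\dagger_\eps(g)]=\eps\ip fg,\qquad \varphi_\eps(f)=a^\dagger_\eps(f)+a_\eps(f),\qquad W_\eps(f)=e^{i\varphi_\eps(f)},
\]
and $\dG$ is $\eps$ times the usual second quantization. We set
\[
\NN=\dG(1),\quad \MM=\NN+1,\quad c_\eta(z)=e^{2i\Re\ip\eta z},\quad \ball_R=\{z\in\hh:\|z\|^2\le R\}.
\]
Tensor products with the identity are omitted, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms. The parameter $\eps$ runs through a sequence in $(0,1)$ tending to zero.

A \emph{state-valued measure} has the form $\dd\mm(z)=\gamma(z)\dd\mu(z)$, with $\mu$ a finite Borel measure on $\hh$ and $\gamma(z)$ a density matrix on $\HH$. It is a probability measure if $\mu$ is. For such an $\mm$, and a density matrix $\Gamma_\eps$ on $\HH\otimes\KK$, let
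\[
\widehat\Gamma_\eps(\eta)=\tr_\KK\big[\Gamma_\eps W_\eps(\eta)\big],\qquad \widehat\mm(\eta)=\int\dd\mu(z)\,\gamma(z)c_\eta(z).
\]
As in \cite{CFO}, $\Gamma_\eps\to\mm$ means that $\widehat\Gamma_\eps(\eta)\to\widehat\mm(\eta)$ against compact operators, for each $\eta\in\hh$.

\subsection{The Models}

The Hamiltonians have the form
\[
H_\eps=\Ko+F+V_\eps,\qquad F=\nu(\eps)\dG(\omega),\qquad \nu_\eps:=\eps\nu(\eps)\to\nu\in[0,\infty),
\]
where $\nu(\eps)>0$ and $\omega\ge0$ is a multiplication operator. Except in the first model, $\Ko$ is the form sum $-\Delta+\cW$. Here $\cW=\cW_1+\cW_2$ is a real potential with $0\le\cW_1\in L^1_{\rm loc}$ and $\cW_2(1-\Delta)^{-1/2}$ bounded.

\subsubsection*{\textup{(N)} Nelson model with cutoff}
Here $\Ko$ is any self-adjoint operator bounded from below, and $V_\eps=\sum_j\varphi_\eps(\lambda(x_j))$ with $\lambda\in L^\infty(\R^d;\hh)$. The operator $H_\eps$ is essentially self-adjoint on the vectors of $D(\Ko)\cap D(F)$ with finitely many bosons \cite{Fa}.

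\subsubsection*{\textup{(PF)} Pauli-Fierz model}
Here $d\ge2$ and $V_\eps=\sum_j(2A_j\cdot p_j+A_j^2)$, with $A_j=\varphi_\eps(\lambda(x_j))$. The vector $\lambda$ is divergence free, and $\lambda,\omega^{\pm1/2}\lambda\in L^\infty(\R^d;\hh^d)$. The operator $H_\eps$ is defined by its quadratic form. We call the cutoff \emph{smooth} if
\begin{equation}\label{S}\tag{S}
(s,x)\mapsto e^{is\omega}\lambda(x)\ \text{ belongs to } H^m_{\rm loc}(\R^{1+d};\hh^d)\text{ for an integer }m>\tfrac{d+1}2 .
\end{equation}
This holds for the usual choice $\omega=|k|$, $\lambda(x)=\lambda_0e^{-ik\cdot x}$, if $\lambda_0$ has compact support or rapid decay.

\subsubsection*{\textup{(P)} Polaron and \textup{(RN)} renormalized Nelson model}
In (P) we take $d\ge2$, $\omega=1$ and $v(k)=\alpha|k|^{-(d-1)/2}$ with $\alpha\in\R\setminus\{0\}$. In (RN) we take $d=3$, $\cW_1=0$, $\omega=(k^2+m_0^2)^{1/2}$ with $m_0\ge0$, and $v=\omega^{-1/2}$. Let $H_{\eps,\Lambda}$ be the operator (N) with $\lambda(x)=v\one_{|k|\le\Lambda}e^{-ik\cdot x}$, and let
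\[
E_{\eps,\Lambda}=N\eps\int_{1<|k|\le\Lambda}\frac{v^2\,\dd k}{k^2+\nu_\eps\omega}.
\]
As $\Lambda\to\infty$, $H_{\eps,\Lambda}+E_{\eps,\Lambda}$ converges in the strong resolvent sense, and $H_\eps$ is its limit. See \cite{GW} for (P), where $E_{\eps,\infty}$ is finite, and \cite{Ne}, \cite[Proposition 2.4]{GNV} for (RN). These proofs use quadratic forms and a dressing that commutes with $\cW$, so they allow our potentials.

\medskip
In all cases $\cV(z)$ is obtained from $V_\eps$ by replacing $\varphi_\eps(f)$ with $2\Re\ip fz$, with $\Lambda=\infty$ in (P) and (RN). Put $z_t=e^{-it\nu\omega}z$ and $\cV_t(z)=\cV(z_t)$. Let $\cU_t(z)$ be the propagator of $\Ko+\cV_t(z)$ from time $0$ to time $t$; it is constructed for every $z\in\hh$ in \S\ref{sec:effective}. The microscopic and effective evolutions are $\Gamma_\eps(t)=e^{-itH_\eps}\Gamma_\eps e^{itH_\eps}$ and the measure $\mm_t$ given by
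\begin{equation}\label{mt}
\widehat\mm_t(\eta)=\int\dd\mu(z)\,\cU_t(z)\gamma(z)\cU_t(z)^*\,c_\eta(z_t).
\end{equation}

\subsection{Main Results}

The only a priori condition in the first theorem is tightness:
\begin{equation}\label{T}\tag{T}
\lim_{R\to\infty}\limsup_{\eps\to0}\Tr\big[\Gamma_\eps\one(\NN>R)\big]=0 .
\end{equation}
It is weaker than the assumption $\Tr[\Gamma_\eps\MM^\delta]\le C$, $\delta>0$, of \cite{CFO}.

\begin{thm}[Quasi-classical evolution in trace norm]\label{thm:main}
Let $\Gamma_\eps\to\mm$, where $\mm$ is a state-valued probability measure on $\hh$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] the model is \textup{(N)}, or \textup{(PF)} with \eqref{S};
\item[(b)] the model is any of \textup{(N)}, \textup{(PF)}, \textup{(P)}, \textup{(RN)}, and \eqref{T} holds.
\end{enumerate}
Then, uniformly for $(t,\eta)$ in compact subsets of $\R\times\hh$,
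\[
\big\|\widehat{\Gamma_\eps(t)}(\eta)-\widehat\mm_t(\eta)\big\|_1\longrightarrow0 .
\]
In \textup{(P)} and \textup{(RN)} the same is true for the dynamics of $H_{\eps,\Lambda(\eps)}$, whenever $\Lambda(\eps)\to\infty$.
\end{thm}

The case $\eta=0$ is the trace norm convergence of the reduced particle state. In (a) nothing is assumed about the states beyond their convergence. The next result shows that this fails without a cutoff, and that \eqref{T} cannot be replaced by any diverging bound.

\begin{thm}[Tightness cannot be relaxed]\label{thm:counter}
Consider \textup{(P)} or \textup{(RN)} with $d=3$, $N=1$, $\cW=0$ and $\nu(\eps)=1$. Let $\psi$ be a normalized Gaussian, and let $f(\eps)\to\infty$ arbitrarily slowly. Along a subsequence there are states $\Gamma_\eps=\proj\psi\otimes\varsigma_\eps$ with
\[
\Tr[\Gamma_\eps\NN]\le f(\eps),\qquad \Gamma_\eps\to\mm=\proj\psi\,\delta_0,
\]
such that, for some $t$, $\tr_\KK\Gamma_\eps(t)$ converges in trace norm to a state different from $\widehat\mm_t(0)$.
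\end{thm}

If $\mm$ has mass less than one, trace norm convergence is impossible. The weak-$*$ statement survives.

\begin{proposition}[Loss of mass]\label{prop:loss}
In any of the four models, let $\Gamma_\eps\to\mm$, with $\mm$ of arbitrary mass, and assume \eqref{T}. Then $\Gamma_\eps(t)\to\mm_t$ at every time $t$ at which $\Gamma_\eps(t)$ satisfies \eqref{T}. All times have this property in \textup{(N)}. The same holds in \textup{(PF)} and \textup{(P)} if \eqref{T} is also true with $\eps^2(\Ko+F)$ in place of $\NN$.
\end{proposition}

The last condition follows from the energy bound $\Tr[\Gamma_\eps(\Ko+\dG(\omega))]\le C$ of \cite{CFO}. Hence the propagation statement of \cite[Theorem 1.6]{CFO} is recovered for our models.

The convergence $\Gamma_\eps\to\mm$ carries no rate, so an error bound must compare $\Gamma_\eps(t)$ with an $\eps$-dependent classical state. Fix an orthonormal basis $(e_i)\subset D(\omega)$ of $\hh$, and let $\PP_n$ project onto $e_1,\dots,e_n$. The \emph{Husimi measure} $\qq^n_\eps$ of $\Gamma_\eps$ is the state-valued probability measure on $\PP_n\hh$ with
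\[
\widehat\qq^{\,n}_\eps(\eta)=e^{-\eps\|\eta\|^2/2}\,\widehat\Gamma_\eps(\eta),\qquad\eta\in\PP_n\hh .
\]
Let $\qq^n_{\eps,t}$ be its evolution \eqref{mt}, with $\nu_\eps$ in place of $\nu$.

\begin{thm}[Optimal error bound]\label{thm:rate}
In \textup{(N)}, let $L=\operatorname{ess\,sup}\|\sum_j\lambda(x_j)\|$. For every density matrix $\Gamma_\eps$ and all $\eps,t,\eta$,
\begin{equation}\label{rate}
\limsup_{n\to\infty}\Big\|e^{-\eps\|\eta\|^2/2}\,\widehat{\Gamma_\eps(t)}(\eta)-\widehat\qq^{\,n}_{\eps,t}(\eta)\Big\|_1\le2\eps L|t|\big(L|t|+\|\eta\|\big).
\end{equation}
The constant $2$ is optimal at $\eta=0$, and the left side need not vanish for $t$ of order $\eps^{-1/2}$.
\end{thm}

\begin{remark}[What is not proved]
We do not know whether \eqref{T} can be dropped in (PF) when \eqref{S} fails. We obtain rates only in (N), and we do not treat the one-dimensional polaron.
\end{remark}

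\subsection{Sketch of the Proof}

The proof in \cite{CFO} passes to the limit in the equation for $\Gamma_\eps(t)$, and therefore has to propagate a priori bounds. We insert an approximate solution into Duhamel's formula instead, so that only this explicit vector needs to be regular.
\begin{enumerate}
\item[i)] Since $\ball_R$ is weakly compact, finitely many regular curves in $\HH$ solve all the effective equations with $z\in\ball_R$ up to a small error. We glue them with a quantized partition of unity.
\item[ii)] Convergence of Fourier transforms alone makes $\dG(\cC)$ tight for trace class $\cC$. This is a quantum version of the Gaussian averaging behind the Minlos-Sazonov theorem. With a cutoff, such an operator can play the role of $\NN$.
\item[iii)] Without a cutoff we use the Gross transformation, as in \cite{Ne,GNV}. In (RN) we add a resolvent correction, related in spirit to \cite{LS}. It does not involve the field energy, on which we have no information.
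\end{enumerate}
Theorem \ref{thm:rate} uses the joint measurement of conjugate observables of \cite{AK}. Theorem \ref{thm:counter} uses the fact, exploited in \cite{CCFO}, that coherent field states can generate point interactions. Here the centre of the interaction is random, which hides it from the Wigner measure.

\section{Quasi-Classical Analysis}\label{sec:analysis}

We first recall the anti-Wick quantization. Add $n$ auxiliary modes $a'_1,\dots,a'_n$, with $[a'_i,a_l'^\dagger]=\eps\delta_{il}$ and vacuum $\Omega$, and put $J\Phi=\Phi\otimes\Omega$. The operators $Z_i=a_\eps(e_i)+a_i'^\dagger$ form a commuting normal family, with joint spectrum $\mathbb C^n\simeq\PP_n\hh$. For a bounded Borel function $b$ on $\PP_n\hh$, with values in $\mathbb C$, $\HH$ or $\BB(\HH)$, let $\Op(b)=J^*b(Z)J$. If $b$ is $\HH$-valued, this maps $\KK$ to $\HH\otimes\KK$. We have
\begin{equation}\label{AW}
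\|\Op(b)\|\le\sup_z\|b(z)\|,\qquad\Op(c_\xi)=e^{-\eps\|\xi\|^2/2}W_\eps(\xi)\quad(\xi\in\PP_n\hh).
\end{equation}
In particular $\qq^n_\eps(S)=\tr_\KK[\Gamma_\eps\Op(\one_S)]$.

For an operator $0\le\cC\le1$ on $\hh$, set $\Pi_{\cC,R}=\one(\dG(\cC)\le R)$ and $\Pi_R=\Pi_{1,R}$.

\begin{lemma}[Finitely many modes]\label{lem:finite}
Let $X_\eps=\sum_l y_{l,\eps}\otimes X_{l,\eps}$ be a finite sum, where $y_{l,\eps}\to y_l$ in a Hilbert space. Suppose that each $X_{l,\eps}$ is a fixed product of operators $a_\eps(\xi)$, $a_\eps^\dagger(\xi)$, $W_\eps(\xi)$ with $\xi\in\PP_n\hh$. Obtain $b(z)$ by replacing these by $\ip\xi z$, $\ip z\xi$, $c_\xi(z)$, and $y_{l,\eps}$ by $y_l$. Then
\[
\limsup_{\eps\to0}\|X_\eps\Pi_{\PP_n,R}\|\le\sup_{z\in\PP_n\ball_R}\|b(z)\| .
\]
\end{lemma}

\begin{proof}
Take unit vectors $\Phi_\eps\in\Ran\Pi_{\PP_n,R}$ along which the upper limit is attained. The $k$-th moment of $\dG(\PP_n)$ is at most $R^k$. By the finite dimensional theory of Wigner measures (see \cite[\S6]{AN}), along a subsequence there is a probability measure $\mu$ on $\PP_n\hh$ such that the expectation of each such product tends to the integral of its symbol. Thus $\int\|z\|^{2k}\dd\mu\le R^k$ for all $k$, so $\mu$ is carried by $\PP_n\ball_R$. Moreover $\|X_\eps\Phi_\eps\|^2\to\int\|b\|^2\dd\mu$.
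\end{proof}

\begin{lemma}[Field operators]\label{lem:field}
If $\proj f\le\theta^2\cC$, then $\|\varphi_\eps(f)^k\Pi_{\cC,R}\|\le C_R\theta^k$ for $k=1,2$.
\end{lemma}

\begin{proof}
We have $\|f\|\le\theta$ and $\proj f^{\otimes k}\le\theta^{2k}\cC^{\otimes k}$. Hence $a^\dagger_\eps(f)^ka_\eps(f)^k\le\theta^{2k}\dG(\cC)^k$ on each sector. Now put $\varphi_\eps(f)^{2k}$ in normal order, or use the commutation relations to bound each creation operator by an annihilation operator and a term $\sqrt\eps\|f\|$.
\end{proof}

\begin{proposition}[Consequences of initial convergence]\label{prop:zero}
Let $\Gamma_\eps\to\mm$, with $\mm$ a probability measure.
\begin{enumerate}
\item[(i)] There is a function $\kappa(R)$, tending to $0$ as $R\to\infty$, such that for all trace class $0\le\cC\le1$
\begin{equation}\label{kappa}
\limsup_{\eps\to0}\Tr[\Gamma_\eps(1-\Pi_{\cC,R})]\le\kappa(R).
\end{equation}
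\item[(ii)] If $\eta_\eps\to\eta$ in $\hh$, then $\|\widehat\Gamma_\eps(\eta_\eps)-\widehat\mm(\eta)\|_1\to0$.
\end{enumerate}
If $\mm$ has arbitrary mass and \eqref{T} holds, then \textup{(ii)} holds in the weak-$*$ sense.
\end{proposition}

\begin{proof}
For a finite rank projection $\mathcal P$ on $\HH$,
\begin{equation}\label{Ptight}
\|(1-\mathcal P)\Gamma_\eps^{1/2}\|_2^2=1-\tr[\mathcal P\widehat\Gamma_\eps(0)]\longrightarrow\tr[(1-\mathcal P)\mm(\hh)],
\end{equation}
which can be made arbitrarily small. Since $\|\widehat\Gamma_\eps(\eta)-\mathcal P\widehat\Gamma_\eps(\eta)\mathcal P\|_1\le2\|(1-\mathcal P)\Gamma_\eps^{1/2}\|_2$, we get (ii) for constant $\eta_\eps$. In particular $\Tr[\Gamma_\eps W_\eps(\eta)]\to\int c_\eta\,\dd\mu$.

Let $g$ be the centred complex Gaussian vector in $\hh$ with covariance $\cC/R$. For one mode of variance $q$, with occupation number $\mathsf n$, normal ordering gives
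\[
\mathbb E\,W_\eps(g)=\frac1{1+\eps q/2}\Big(\frac{1-\eps q/2}{1+\eps q/2}\Big)^{\mathsf n}.
\]
If $\eps q\le2$, this lies between $0$ and $e^{-\eps q\mathsf n}$. Taking the product over the eigenmodes of $\cC$, we find $\mathbb EW_\eps(g)\le e^{-\dG(\cC)/R}$ for small $\eps$. By dominated convergence with respect to $g$,
\[
\liminf_{\eps\to0}\Tr\big[\Gamma_\eps e^{-\dG(\cC)/R}\big]\ge\int\dd\mu(z)\,e^{-\ip z{\cC z}/R}\ge\int\dd\mu(z)\,e^{-\|z\|^2/R}.
\]
This proves (i) with $\kappa(R)=2\int(1-e^{-\|z\|^2/R})\dd\mu$.

For (ii) it suffices to argue along subsequences $\eps_j$ such that $f_j=\eta_{\eps_j}-\eta$ has norm at most $2^{-j}$, $j\ge1$. Take $\cC=\sum_j2^j\proj{f_j}$. Lemma \ref{lem:field} gives $\|(W_{\eps_j}(f_j)-1)\Pi_{\cC,R}\|\to0$. By (i) and the Weyl relations, $\|(W_{\eps_j}(\eta_{\eps_j})-W_{\eps_j}(\eta))\Gamma_{\eps_j}^{1/2}\|_2\to0$. Under \eqref{T} this last step works with $\cC=1$, whatever the mass of $\mm$.
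\end{proof}

When \eqref{T} holds, we enlarge $\kappa$ so that \eqref{kappa} includes $\cC=1$.

\section{The Effective Dynamics}\label{sec:effective}

Adding a constant, we assume $\Ko\ge1$. Let $\HH^s$ be the scale of spaces with norms $\|\Ko^{s/2}\cdot\|$. In (PF), (P) and (RN) we have $\HH^1\subset H^1$, and in (RN) $\HH^2=H^2$.

For a function $f$ on $\R^{dn}$, $n=1,2$, put
\[
M_s(f)^2=\sup_p\int|f(k_1,\dots,k_n)|^2\,\langle p-k_1-\dots-k_n\rangle^{-2s}\,\dd k_1\cdots\dd k_n .
\]
For $f$ on $\R^d$ write $f_j=fe^{-ik\cdot x_j}$. The Cauchy-Schwarz inequality in momentum space gives the following bounds, of the type used in \cite{FS}:
\begin{equation}\label{CS}
\begin{gathered}
\|\ip{f_j}z\psi\|\le M_s(f)\|z\|\,\|\langle p_j\rangle^s\psi\|,\qquad
\|a_\eps(f_j)\Psi\|\le M_s(f)\|\langle p_j\rangle^s\NN^{1/2}\Psi\|,\\
\|a_\eps(f_j)a_\eps(g_j)\Psi\|\le M_s(f\otimes g)\|\langle p_j\rangle^s\NN\Psi\| .
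\end{gathered}
\end{equation}
By rearrangement, $M_s(|k|^{-a}\one_{|k|>\sigma})^2\le\int\max(|k|,\sigma)^{-2a}\langle k\rangle^{-2s}\dd k$. Therefore, in (P), $M_1(v)<\infty$ and $M_1(v\one_{|k|>\sigma})\to0$ as $\sigma\to\infty$. In dimension three,
\begin{equation}\label{Ms}
M_{1/8}\big(|k|^{-3/2}\one_{|k|>\sigma}\big)+M_{9/8}\big(|k|^{-1/2}\one_{|k|>\sigma}\big)\le C\sigma^{-1/8}.
\end{equation}

\begin{lemma}[Effective potentials]\label{lem:V}
The map $z\mapsto\cV(z)$ is a continuous polynomial with values in the symmetric elements of $\BB(\HH^1,\HH)$. For $\psi\in\HH^2$, the map $z\mapsto\cV(z)\psi$ is continuous from $\ball_R$ with the weak topology to $\HH$. Moreover $t\mapsto\cV_t(z)$ is
\begin{itemize}
\item continuous in $\BB(\HH)$, in \textup{(N)};
\item H\"older continuous of order $1/2$ in $\BB(\HH^1,\HH)$, in \textup{(PF)} and \textup{(P)};
\item of class $C^1$ in $\BB(\HH^1,\HH^{-1})$, in \textup{(RN)}.
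\end{itemize}
\end{lemma}

\begin{proof}
The first claim is clear in (N) and (PF). In (P) it follows from \eqref{CS}. In (RN) the potential lies in $\dot H^{1/2}(\R^3)\subset L^3$, and $H^1\subset L^6$.

With a cutoff, weak continuity follows by dominated convergence in $x$. In (P) and (RN), let $\cV^\sigma$ be the potential with cutoff $\sigma$. By \eqref{CS} and the bounds following it,
\begin{equation}\label{Vsigma}
\sup_{z\in\ball_R}\|(\cV(z)-\cV^\sigma(z))\psi\|\xrightarrow[\sigma\to\infty]{}0\qquad(\psi\in\HH^2),
\end{equation}
so weak continuity persists.

The time regularity is clear in (N) and (P). In (PF) use $\|(e^{is\omega}-1)\lambda(x)\|\le C|s|^{1/2}$. In (RN) the time derivative of the potential is continuous with values in $H^{-1/2}(\R^3)$, and $H^1\cdot H^1\subset W^{1,3/2}\subset H^{1/2}$.
\end{proof}

Let $\mathcal D$ be $\HH^2$ in (N), (P) and (RN). In (PF) let it be the space of compactly supported elements of $\HH^2$; multiplication by smooth cutoffs shows that it is dense in $\HH^2$. Fix $I=[-T,T]$ and $\psi\in\HH$. For $u$ in the algebraic tensor product $C^1(I)\otimes\mathcal D$, set
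\[
r_u(t,z)=(i\partial_t-\Ko-\cV_t(z))u(t),\qquad
\ell_u(z)=\|u(0)-\psi\|+\sqrt{2T}\,\|r_u(\cdot,z)\|_{L^2(I;\HH)}.
\]
A \emph{weak solution} is a $w\in L^2_{\rm loc}(\dd t;\HH)$ with $i\partial_tw=(\Ko+\cV_t(z))w$ in $\HH^{-2}$.

\begin{proposition}[Effective propagator]\label{prop:eff}
For each $z\in\hh$, weak solutions are determined by their value at one time, and they define a strongly continuous unitary propagator. Moreover
\begin{equation}\label{ell}
\sup_{t\in I}\|u(t)-\cU_t(z)\psi\|\le\ell_u(z),\qquad\inf_u\ell_u(z)=0 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Uniqueness.} We use a resolvent regularization of Friedrichs type. For large $K$, let $\cV^{(K)}_t$ be $0$ in (N) and $\cV_t$ in (RN). In (PF) and (P), let it be the mollification of $\cV_t$ on the time scale $1/K$. Put $\cX=K(\Ko+\cV^{(K)}_t+K)^{-1}$. Then $\cX$ is uniformly bounded and tends strongly to $1$. Its norms in $\BB(\HH,\HH^1)$ and $\BB(\HH^{-1},\HH)$ are $O(K^{1/2})$. We claim that
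\[
\mathcal R=\dot\cX-i\cX(\cV_t-\cV^{(K)}_t),\qquad\text{where }\ \dot\cX=-K^{-1}\cX\dot\cV^{(K)}_t\cX,
\]
is bounded on $\HH$ uniformly in $K$ and $t\in I$. In (N) and (RN) this follows directly from Lemma \ref{lem:V}. In the other two models, $\cV_t-\cV^{(K)}_t$ and $\dot\cV^{(K)}_t$ have norms $O(K^{-1/2})$ and $O(K^{1/2})$ in $\BB(\HH^1,\HH)$, and by duality in $\BB(\HH,\HH^{-1})$. The claim follows.

The map $t\mapsto\cX$ is $C^1$ in $\BB(\HH)$ and continuous in $\BB(\HH^{-2},\HH)$. Hence, for a weak solution $w$, the function $\cX w$ is absolutely continuous in $\HH$, and
\[
\partial_t(\cX w)=-i(\Ko+\cV^{(K)}_t)\cX w+\mathcal Rw .
\]
If $w(t_0)=0$, it follows that $\|\cX w(t)\|^2\le C|\int_{t_0}^t\|w\|^2|$. Letting $K\to\infty$ and applying Gr\"onwall's lemma gives $w=0$.

\emph{Existence.} The pairs $(u(0),r_u(\cdot,z))$ are dense in $\HH\oplus L^2(I;\HH)$. Indeed, let $(\xi,w)$ be orthogonal to all of them. Then $w$ is a weak solution on $(-T,0)$ and on $(0,T)$, and $w(\pm T)=0$ because $u(\pm T)$ is unconstrained. So $w=0$, and then $\xi=0$. This proves $\inf_u\ell_u(z)=0$.

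By symmetry of the generator, $\big|\|u(t)\|-\|u(0)\|\big|\le\int_I\|r_u\|$. Applied to differences, this shows that any sequence with $\ell_u(z)\to0$ converges uniformly to a weak solution of constant norm. It also gives the inequality in \eqref{ell}. The same construction from other initial times, together with uniqueness, gives the propagator property and unitarity.
\end{proof}

By Lemma \ref{lem:V}, each $\ell_u$ is weakly continuous on $\ball_R$. By \eqref{ell}, so is $z\mapsto\cU_t(z)\psi$. In particular \eqref{mt} is well defined, and continuous in $(t,\eta)$ in trace norm.

\section{Approximation of the Microscopic Propagator}\label{sec:propagator}

Let $U_\eps(t)=e^{itF}e^{-itH_\eps}$. For $\psi\in\HH$, we write $U_\eps(t)\psi$ for the map $\Phi\mapsto U_\eps(t)(\psi\otimes\Phi)$.

\begin{proposition}[Approximation in operator norm]\label{prop:key}
Let $\|\psi\|=1$, $R,T>0$ and $0<\delta<1$. There is a finite sum $u(t,z)=\sum_\xi u_\xi(t)c_\xi(z)$, with $u_\xi\in C^1(I)\otimes\mathcal D$ and all $\xi$ in some $\PP_{n_0}\hh$, such that
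\begin{gather}
\sup_{I\times\hh}\|u(t,z)\|\le2,\qquad\sup_{I\times\ball_R}\|u(t,z)-\cU_t(z)\psi\|\le3\delta,\label{key1}\\
\limsup_{\eps\to0}\,\sup_{t\in I}\big\|\big(U_\eps(t)\psi-\Op(u(t,\cdot))\big)\Pi_{\cC,R}\big\|\le5\delta.\label{key2}
\end{gather}
In all four models \eqref{key2} holds with $\cC=1$. In \textup{(N)}, and in \textup{(PF)} with \eqref{S}, every subsequence of $\eps$ has a further subsequence along which it holds with some trace class $0\le\cC\le1$.
\end{proposition}

Step 1 below applies to all models. The remaining steps treat (N) and (PF); the other two models are deferred to \S\ref{sec:singular}.

\begin{proof}
\emph{Step 1: construction of $u$.} By \eqref{ell} and weak compactness, there are finitely many curves $u_k$ such that the nonempty sets $\{\ell_{u_k}<\delta\}$ cover $\ball_R$. If $z_n\rightharpoonup z$, then $\PP_nz_n\rightharpoonup z$. Hence $\ell_{u_k}(\PP_nz)\to\ell_{u_k}(z)$ uniformly on $\ball_R$. Choose $n_0$ so that these differences are smaller than $\delta$ for $n=n_0$.

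Take a continuous partition of unity on $\PP_{n_0}\ball_R$ subordinate to the cover. Extend it to a continuous periodic partition of unity on $\PP_{n_0}\hh$, and convolve with a Fej\'er kernel of high order. This gives trigonometric polynomials $\chi_k$ of $\PP_{n_0}z$ such that
\begin{equation}\label{chi}
\chi_k\ge0,\qquad\sum_k\chi_k=1\ \text{ on }\hh,\qquad\sum_k\chi_k\ell_{u_k}\le3\delta\ \text{ on }\ball_R .
\end{equation}
Set $u(t,z)=\sum_k\chi_k(z)u_k(t)$. By \eqref{ell}, $\|u_k(t)\|\le1+\delta$ and \eqref{key1} holds. By \eqref{AW},
\begin{equation}\label{init}
\|\Op(u(0,\cdot))-\psi\otimes1\|\le\max_k\|u_k(0)-\psi\|\le\delta .
\end{equation}

\emph{Step 2: Duhamel's formula.} Let $\Psi_t=\Op(u(t,\cdot))\Phi$. It is a finite sum of terms $c(t)\,\psi'\otimes W_\eps(\xi)\Phi$, with $\psi'$ in a fixed finite subset of $\mathcal D$ and $c$ bounded in $C^1(I)$. The operator $V(t)=e^{itF}V_\eps e^{-itF}$ is $V_\eps$ with $\lambda$ replaced by $\lambda_{\eps,t}=e^{it\nu_\eps\omega}\lambda$.

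Suppose that $\Phi\in D(F)$ has finitely many bosons. Then $\Psi_t$ belongs to
\[
\mathscr D=D(\Ko)\cap D(F)\cap D(\NN)\subset D(H_\eps).
\]
Differentiating $e^{itH_\eps}e^{-itF}\Psi_t$ gives
\begin{equation}\label{duhamel}
\sup_{t\in I}\|U_\eps(t)\Psi_0-\Psi_t\|\le\sqrt{2T}\,\big\|(i\partial_t-\Ko-V(t))\Psi_t\big\|_{L^2(I)} .
\end{equation}
By continuity this holds for all $\Phi$ with finitely many bosons. Such vectors are dense in $\Ran\Pi_{\cC,R}$. From now on $\Phi$ is a unit vector of this kind in $\Ran\Pi_{\cC,R}$.

\emph{Step 3: the first $n$ modes.} Let $n\ge n_0$, and let $V^n(t)$ be $V(t)$ with $\PP_n\lambda_{\eps,t}$ in place of $\lambda_{\eps,t}$. Suppose that $\cC$ is the identity on $\PP_n\hh$, so that $\Pi_{\cC,R}\le\Pi_{\PP_n,R}$. The coefficients $\ip{e_i}{\lambda_{\eps,t}(x)}$ converge uniformly on $I\times\R^d$ as $\eps\to0$. We can thus apply Lemma \ref{lem:finite} with the Hilbert space $L^2(I;\HH)$ and the symbol $\sum_k\chi_k(z)r_{u_k}(\cdot,z)$. By \eqref{chi},
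\begin{equation}\label{low}
\limsup_{\eps\to0}\,\sup_\Phi\sqrt{2T}\,\big\|(i\partial_t-\Ko-V^n(t))\Psi_t\big\|_{L^2(I)}\le3\delta .
\end{equation}

\emph{Step 4: the remaining modes.} In view of \eqref{init}, \eqref{duhamel} and \eqref{low}, it remains to choose $\cC=\cC_n$ as in Step 3 so that, for each $\psi'$ and $\xi$,
\begin{equation}\label{tail}
\lim_{n\to\infty}\limsup_{\eps\to0}\,\sup_\Phi\big\|(V(t)-V^n(t))\,\psi'\otimes W_\eps(\xi)\Phi\big\|_{L^2(I)}=0 .
\end{equation}
Let $f$ be a component of $\lambda_{\eps,t}(x_j)$, and write $f'=\PP_nf$, $f''=\PP_n^\perp f$. The field $\varphi_\eps(f'')$ commutes with $W_\eps(\xi)$ and with $\varphi_\eps(f')$, and $W_\eps(\xi)$ shifts $\varphi_\eps(f')$ by $O(\eps)$. Also
\[
\varphi_\eps(f)^2-\varphi_\eps(f')^2=2\varphi_\eps(f')\varphi_\eps(f'')+\varphi_\eps(f'')^2,
\]
and $\|\varphi_\eps(f')\varphi_\eps(f'')\Phi\|^2\le\|\varphi_\eps(f')^2\Phi\|\,\|\varphi_\eps(f'')^2\Phi\|$.

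Suppose that $\proj{f''}\le\theta_n(t,x_j)^2\cC$ for all components, with $\theta_n$ uniformly bounded. Since $\proj{f'}\le\|f\|^2\cC$, Lemma \ref{lem:field} bounds the square of the norm in \eqref{tail} by
\begin{equation}\label{theta}
C\sum_j\int_I\dd t\int\dd x\;\theta_n(t,x_j)^2\big(|\psi'|^2+|\nabla\psi'|^2\big),
\end{equation}
where the gradient is absent in (N). For $\cC=1$ take $\theta_n=\|\PP_n^\perp\lambda_{\eps,t}(x_j)\|$. Then \eqref{tail} follows by dominated convergence.

To obtain a trace class $\cC$, we start from a trace class operator $\cQ\ge0$, chosen below, and set
\[
q_n=\|\PP_n^\perp\cQ\PP_n^\perp\|+\tfrac1n\to0,\qquad\cC_n=\PP_n+q_n^{-1}\PP_n^\perp\cQ\PP_n^\perp .
\]
In (PF), the points $(\nu_\eps t,x_j)$ that contribute to \eqref{theta} lie in a fixed ball. Integrate $\proj{\partial^\alpha(e^{is\omega}\lambda(x))}$ over this ball, and sum over components and $|\alpha|\le m$. By \eqref{S} the result is trace class. By the Sobolev inequality, a multiple $\cQ$ of it satisfies $\proj f\le\cQ$ on the ball. We can thus take $\theta_n^2=q_n$, and \eqref{tail} follows.

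In (N), consider
\[
\cQ_\eps=\sum_{j,\psi'}\int_I\dd t\int\dd x\,|\psi'(x)|^2\,\proj{\lambda_{\eps,t}(x_j)} .
\]
These operators converge in trace norm to some $\cQ_0$. Pass to a subsequence with $\sum_\eps\|\cQ_\eps-\cQ_0\|_1<\infty$. Then $\cQ=\cQ_0+\sum_\eps|\cQ_\eps-\cQ_0|$ dominates every $\cQ_\eps$. Since
\[
\|\varphi_\eps(f'')\Phi\|^2\le4\ip\Phi{\dG(\proj{f''})\Phi}+2\eps\|f''\|^2,
\]
the square of the norm in \eqref{tail} is at most $C\ip\Phi{\dG(\PP_n^\perp\cQ\PP_n^\perp)\Phi}+C\eps\le C(q_nR+\eps)$.
\end{proof}

\section{From Propagators to States: Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $t_\eps\to t$ in $I$ and $\eta_\eps\to\eta$. It suffices to show that, along any subsequence, the lower limit of $\|\widehat{\Gamma_\eps(t_\eps)}(\eta_\eps)-\widehat\mm_t(\eta)\|_1$ is zero.

Fix $0<\varrho<1$. Choose a projection $\mathcal P=\sum_{i=1}^M\proj{\psi_i}$, and then $R$, such that
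\[
\tr[(1-\mathcal P)\mm(\hh)]\le\varrho^2,\qquad M^2\big(\kappa(R)+\mu(\hh\setminus\ball_R)\big)\le\varrho^2 .
\]
Apply Proposition \ref{prop:key} to each $\psi_i$ with $\delta=\varrho/M$, obtaining $u^i$ and $\cC_i$. In case (b) take $\cC_i=1$. In case (a) take $\cC_i$ trace class, passing to a subsequence. Put
\[
\cT(s,z)=\sum_i|u^i(s,z)\rangle\langle\psi_i|=\sum_\xi\cT_\xi(s)c_\xi(z).
\]
Insert $\Pi_{\cC_i,R}$ in the $i$-th term. By \eqref{Ptight}, \eqref{kappa} and \eqref{key2},
\[
\limsup_{\eps\to0}\sup_{s\in I}\big\|\big(U_\eps(s)-\Op(\cT(s,\cdot))\big)\Gamma_\eps^{1/2}\big\|_2\le\varrho+M\big(5\delta+3\kappa(R)^{1/2}\big)\le9\varrho .
\]
In the same way, \eqref{key1} gives
\[
\int\dd\mu(z)\,\big\|(\cU_t(z)-\cT(t,z))\gamma(z)^{1/2}\big\|_2^2\le(7\varrho)^2 .
\]

Let $\zeta_\eps=e^{it_\eps\nu_\eps\omega}\eta_\eps$, which tends to $e^{it\nu\omega}\eta$. We have
\[
\widehat{\Gamma_\eps(t_\eps)}(\eta_\eps)=\tr_\KK\big[U_\eps(t_\eps)\Gamma_\eps U_\eps(t_\eps)^*W_\eps(\zeta_\eps)\big].
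\]
Replacing $U_\eps$ by $\Op(\cT)$ costs at most $C\varrho+o(1)$ in trace norm. By \eqref{AW}, the Weyl relations and Proposition \ref{prop:zero}(ii), the resulting expression is
\[
\sum_{\xi,\xi'}(1+O(\eps))\,\cT_\xi(t_\eps)\widehat\Gamma_\eps(\zeta_\eps+\xi-\xi')\cT_{\xi'}(t_\eps)^*
\longrightarrow\int\dd\mu(z)\,\cT(t,z)\gamma(z)\cT(t,z)^*c_\eta(z_t),
\]
with convergence in trace norm. The limit is within $C\varrho$ of $\widehat\mm_t(\eta)$. The constant $C$ is universal and $\varrho$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loss}]
Let $\psi,\psi'$ be unit vectors, and let $u,u'$ be given by Proposition \ref{prop:key} with $\cC=1$ and $T>|t|$. Since $e^{itH_\eps}=e^{itF}U_\eps(-t)$, the adjoint of \eqref{key2} reads
\[
\limsup_{\eps\to0}\big\|\Pi_R\big(\langle\psi|e^{-itH_\eps}-\Op(u(-t,\cdot))^*e^{-itF}\big)\big\|\le5\delta .
\]
Multiply on the right by $\Gamma_\eps^{1/2}$. We may then remove $\Pi_R$, with a Hilbert-Schmidt error whose upper limit tends to $0$ as $R\to\infty$, independently of $u$. For the first term this is \eqref{T} at time $t$. For the second, use \eqref{T} at time $0$, the bound $\|\Op(u)\|\le2$, and the fact that $X=(1-\Pi_R)W_\eps(\xi)\Pi_{R/2}$ tends to $0$ in norm. The latter holds because $\frac R2\|X\|\le\|\NN X-X\NN\|=O(\eps)$.

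Now expand as in the previous proof, using the weak-$*$ part of Proposition \ref{prop:zero}. All cluster points of $\ip\psi{\widehat{\Gamma_\eps(t)}(\eta)\psi'}$ lie within $C\delta+o_R(1)$ of
\[
\int\dd\mu(z)\,\ip{u(-t,z_t)}{\gamma(z)u'(-t,z_t)}\,c_\eta(z_t).
\]
By \eqref{key1} and $\cU_{-t}(z_t)=\cU_t(z)^*$, this is within $C\delta+o_R(1)$ of $\ip\psi{\widehat\mm_t(\eta)\psi'}$. The first claim follows.

It remains to propagate \eqref{T}. The operators $\NN$ and $\Ko+F$ commute. Up to an arbitrarily small error in trace norm, we may therefore assume that $\Gamma_\eps$ is supported in $\{\NN\le R\}$ and, in (PF) and (P), also in $\{\eps^2(\Ko+F)\le R\}$. In those two models the conserved energy then satisfies $\eps^2\langle H_\eps\rangle\le C$. Commuting $\NN_K=\min(\NN,K)$ with $H_\eps$ gives
\[
\big|\tfrac{\dd}{\dd t}\langle\NN_K\rangle\big|\le C\eps\,\tau^{1/2}\langle\NN_K+1\rangle^{1/2}.
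\]
In (N) one has $\tau=1$. In (PF), $\tau=\sum_j\langle(p_j+A_j)^2\rangle\le C(\langle H_\eps\rangle+C)$ by the diamagnetic inequality. In (P), $\tau=\langle1-\Delta\rangle\le C(\langle H_\eps\rangle+C\langle\MM\rangle)$ by \eqref{CS}; here $\langle\NN\rangle$ is bounded in time for fixed $\eps$, since the form domain of $H_\eps$ lies in that of $\NN$. Gr\"onwall's lemma and the limit $K\to\infty$, taken in the opposite order in (P), bound $\langle\NN\rangle$ at time $t$ uniformly in $\eps$.
\end{proof}

\section{Modifications for the Polaron and the Renormalized Nelson Model}\label{sec:singular}

We prove \eqref{key2} with $\cC=1$, for the function $u$ of Step 1. We work with $H_{\eps,\Lambda}+E_{\eps,\Lambda}$, where $1<\sigma<\Lambda<\infty$. All estimates are uniform in $\Lambda$. They therefore cover both $H_\eps$, by strong convergence, and cutoffs $\Lambda(\eps)\to\infty$.

Let $\Phi\in\Ran\Pi_R\cap D(F)$ be a unit vector, and $\Psi_t=\Op(u(t,\cdot))\Phi$ as before. Since $W_\eps(\xi)$ shifts $a_\eps$ by $O(\eps)$,
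\begin{equation}\label{moments}
\|\Ko\MM^k\Psi_t\|+\|\Ko\MM^k\dot\Psi_t\|\le C_k\qquad\text{for all }k .
\end{equation}
Constants may depend on $u$, $R$ and $T$, but not on $\eps,\sigma,\Lambda,\Phi$. We write $o_\sigma(1)$ for quantities that vanish as $\sigma\to\infty$, uniformly in the other parameters.

Let $V^\sigma(t)$ be the interaction $V(t)$ with cutoff $\sigma$. Steps 3 and 4, together with \eqref{Vsigma}, give
\begin{equation}\label{ressigma}
\limsup_{\eps\to0}\sup_\Phi\sqrt{2T}\,\big\|(i\partial_t-\Ko-V^\sigma(t))\Psi_t\big\|_{L^2(I)}\le3\delta+o_\sigma(1).
\end{equation}

\subsection{The Gross Transformation}

Set
\[
\beta=\frac{v\one_{\sigma<|k|\le\Lambda}}{k^2+\nu_\eps\omega},\qquad g=k\beta,\qquad\GG=\exp\sum_j\big(a_\eps(\beta_j)-a_\eps^\dagger(\beta_j)\big).
\]
Conjugation by $\GG$ leaves $\cW$ unchanged, and
\[
\GG^*a_\eps(k)\GG=a_\eps(k)-\eps\sum_j\beta_j(k),\qquad\GG^*p_j\GG=p_j+\varphi_\eps(g_j).
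\]
Normal ordering yields the standard identity (see \cite{Ne}, \cite[Proposition 2.3]{GNV})
\begin{gather}
\GG^*(H_{\eps,\Lambda}+E_{\eps,\Lambda})\GG=H_{\eps,\sigma}+Q+\eps Y,\label{gross}\\
Q=\sum_j\Big(2a^\dagger_\eps(g_j)\cdot p_j+2p_j\cdot a_\eps(g_j)+a^\dagger_\eps(g_j)^2+a_\eps(g_j)^2+2a^\dagger_\eps(g_j)\cdot a_\eps(g_j)\Big),\notag\\
Y=\eps^{-1}E_{\eps,\sigma}+\sum_{i\ne j}\int(\nu_\eps\omega\beta^2-2v\beta)\cos\big(k\cdot(x_i-x_j)\big)\,\dd k .\notag
\end{gather}
It holds between quadratic forms, and hence between operators on $\mathscr D$. We have $|\nu_\eps\omega\beta^2-2v\beta|\le2v^2k^{-2}\one_{|k|>1}$, which is in $L^1$ in (P) and in $L^{3/2}$ in (RN). The pair potentials are thus bounded in $L^\infty$ or $L^3$, and $\|Y\|_{\BB(H^1,L^2)}\le C_\sigma$. Moreover
\begin{equation}\label{Gone}
\|(\GG^{\pm1}-1)\MM^{-1/2}\|\le2N\|\beta\|=o_\sigma(1).
\end{equation}
By \eqref{moments} and \eqref{Gone}, it is enough to prove \eqref{key2}, with $4\delta+o_\sigma(1)$ on the right, for the Hamiltonian \eqref{gross}. In Duhamel's formula \eqref{duhamel}, $V(t)$ becomes $V^\sigma(t)+Q(t)+\eps Y$, where $Q(t)$ is $Q$ with $g$ replaced by $e^{it\nu_\eps\omega}g$. We shall use
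\begin{equation}\label{commute}
p_j\cdot a_\eps(g_j)=a_\eps(g_j)\cdot p_j+a_\eps((k\cdot g)_j),\qquad|k\cdot g|\le|v|\one_{|k|>\sigma}.
\end{equation}

In (P), both $\|g\|$ and $M_1(k\cdot g)$ are $o_\sigma(1)$. By \eqref{commute}, \eqref{CS} and \eqref{moments}, $\|Q(t)\Psi_t\|=o_\sigma(1)$. Together with \eqref{init} and \eqref{ressigma}, this proves Proposition \ref{prop:key} for the polaron.

\subsection{A Resolvent Correction}

In (RN) the norm $\|g\|$ diverges with $\Lambda$, and $\Psi_t$ has to be corrected. Let
\[
h=-\Delta+\MM^{16},\qquad\|\Psi\|_{(s)}=\|h^{s/2}\Psi\|,
\]
and let $\mathscr X^s$ be the corresponding scale. Note that $\|\langle p_j\rangle^s\MM\Psi\|\le\|\Psi\|_{(s+1/8)}$ for $s\ge0$.

\begin{lemma}[The dressed remainder]\label{lem:Q}
In \textup{(RN)}, uniformly in $t$, $\eps$ and $\Lambda$,
\[
\|Q(t)\|_{\mathscr X^{5/4}\to\mathscr X^{-1/4}}+\|\dot Q(t)\|_{\mathscr X^{5/4}\to\mathscr X^{-5/4}}\le C\sigma^{-1/8}.
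\]
The first bound also holds for $\MM^{16}Q(t)\MM^{-16}$.
\end{lemma}

\begin{proof}
Differentiation in $t$ replaces one factor $g$ by $\dot g=i\nu_\eps\omega g$. All these functions vanish for $|k|\le\sigma$, and
\[
|g|\le|k|^{-3/2},\qquad|\dot g|+|k\cdot g|\le C|k|^{-1/2}.
\]
By \eqref{Ms}, $M_{1/8}(g)$, $M_{9/8}(\dot g)$ and $M_{9/8}(k\cdot g)$ are $O(\sigma^{-1/8})$.

The same is true of $M_{1/8}(g\otimes g)$ and $M_{9/8}(\dot g\otimes g)$. Indeed, let $k$ be the larger and $k'$ the smaller of the two momenta. The squared kernels are bounded by $C|k|^{-3}|k'|^{-3}$ and $C|k|^{-1}|k'|^{-3}$, respectively. Integrating over $|k|>|k'|$ by means of \eqref{Ms} leaves $C\int_{|k'|>\sigma}|k'|^{-3-1/4}\dd k'\le C\sigma^{-1/4}$.

By \eqref{CS}, with norm $O(\sigma^{-1/8})$,
\begin{itemize}
\item $a_\eps(g_j)$ and $a_\eps(g_j)^2$ map $\mathscr X^{1/4}$ to $\mathscr X^0$;
\item $a_\eps(g_j)\cdot p_j$, $a_\eps((k\cdot g)_j)$, $a_\eps(\dot g_j)$ and $a_\eps(\dot g_j)\cdot a_\eps(g_j)$ map $\mathscr X^{5/4}$ to $\mathscr X^0$.
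\end{itemize}
In the matrix elements of $Q(t)$, move the creation operators to the left vector and use \eqref{commute}. In those of $\dot Q(t)$, move to the left vector both the creation operators and the factor $p_j$ in $p_j\cdot a_\eps(\dot g_j)$. This gives the two bounds.

Finally, each term of $Q$ changes $\NN$ by a fixed amount of size at most $2\eps$. Conjugation by $\MM^{16}$ therefore multiplies it by a uniformly bounded function of $\NN$.
\end{proof}

For large $\sigma$, the Neumann series shows that $(h+Q(t))^{-1}$ maps $\mathscr X^{-3/4}$ to $\mathscr X^{5/4}$ with norm at most $2$. The same holds after conjugation by $\MM^{16}$. By duality, it maps $\mathscr X^{-5/4}$ to $\mathscr X^{3/4}$ with norm at most $2$. Define
\[
\Xi_t=-(h+Q(t))^{-1}Q(t)\Psi_t,\qquad\text{so that}\qquad
\dot\Xi_t=-(h+Q(t))^{-1}\big(\dot Q(t)(\Psi_t+\Xi_t)+Q(t)\dot\Psi_t\big).
\]
Lemma \ref{lem:Q} and \eqref{moments} give
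\begin{equation}\label{Xi}
\|\MM^{16}\Xi_t\|_{(5/4)}+\|\dot\Xi_t\|\le C\sigma^{-1/8}.
\end{equation}

We check that $\Xi_t\in\mathscr D$. Since $\Lambda<\infty$, the operator $Q(t)$ belongs to $\BB(\mathscr X^{5/4},\mathscr X^0)$ and is smooth in $t$. Hence $h\Xi_t=-Q(t)(\Psi_t+\Xi_t)\in\mathscr X^0$. Furthermore
\[
e^{-isF}\Xi_t=-(h+Q(t-s))^{-1}Q(t-s)e^{-isF}\Psi_t .
\]
This is differentiable in $s$, because $F\Psi_t\in\mathscr X^2$. So $\Xi_t\in D(F)$.

We may thus apply Duhamel's formula to $\Psi_t+\Xi_t$. Using $Q(t)(\Psi_t+\Xi_t)=-h\Xi_t$, we get
\begin{multline*}
\big(i\partial_t-\Ko-V^\sigma(t)-Q(t)-\eps Y\big)(\Psi_t+\Xi_t)\\
=(i\partial_t-\Ko-V^\sigma(t))\Psi_t+i\dot\Xi_t+\big(\MM^{16}-\cW-V^\sigma(t)\big)\Xi_t-\eps Y(\Psi_t+\Xi_t).
\end{multline*}
Since $\|\varphi_\eps(f)\Xi\|\le2\|a_\eps(f)\Xi\|+\sqrt\eps\|f\|\|\Xi\|$, the bound \eqref{CS} gives
\[
\|V^\sigma(t)\Xi_t\|\le C\big(M_{9/8}(v)+\sqrt\eps\,\|v\one_{|k|\le\sigma}\|\big)\|\Xi_t\|_{(5/4)},
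\]
where $M_{9/8}(v)<\infty$. By \eqref{Xi}, the upper limit as $\eps\to0$ of all terms but the first is $O(\sigma^{-1/8})$. The first term is controlled by \eqref{ressigma}. Using \eqref{init}, and \eqref{Xi} once more to remove $\Xi_0$ and $\Xi_t$, we obtain the bound $4\delta+o_\sigma(1)$. This completes the proof of Proposition \ref{prop:key}. \qed

\section{Optimality: Proofs of Theorems \ref{thm:counter} and \ref{thm:rate}}\label{sec:optimal}

\subsection{A Point Interaction Invisible to the Wigner Measure}

Choose a nonpositive $V_0\in C_c^\infty(\R^3)$ at the threshold of binding. Then $-\Delta+V_0$ has a zero energy resonance and no zero eigenvalue. By \cite[Theorem I.1.2.5]{AGHH},
\[
h_{r,y}=-\Delta+r^{-2}V_0((x-y)/r)\xrightarrow[r\to0]{}h_y
\]
in the norm resolvent sense, where $h_y$ is the point interaction at $y$ with infinite scattering length. It extends $-\Delta$ restricted to $C_c^\infty(\R^3\setminus\{y\})$, and the elements of $D(h_y)\cap H^2$ vanish at $y$.

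\begin{proof}[Proof of Theorem \ref{thm:counter}]
Write $V_0(x)=\int\check V_0(k)e^{ik\cdot x}\dd k$, and set
\[
z_{r,y}(k)=m_r(k)e^{-ik\cdot y},\qquad m_r(k)=\frac{r\check V_0(rk)}{2v(k)}.
\]
Then $z_{r,y}\in\hh$ and $-\Delta+\cV(z_{r,y})=h_{r,y}$. In both models $|v|^{-1}\le C\langle k\rangle$. Hence $m_r$ is uniformly bounded for $r\le1$, and tends to $0$ pointwise. By Plancherel's theorem, for every $\eta\in\hh$,
\begin{equation}\label{invisible}
\int_{\R^3}|\ip\eta{z_{r,y}}|^2\dd y=(2\pi)^3\int|\eta|^2|m_r|^2\dd k\xrightarrow[r\to0]{}0 .
\end{equation}

Let $\varsigma_{\eps,r}$ be the average over $y\in[0,1]^3$ of the coherent states centred at $z_{r,y}$. Then
\[
\tr[\varsigma_{\eps,r}\NN]=\|m_r\|^2,\qquad\tr[\varsigma_{\eps,r}W_\eps(\eta)]=e^{-\eps\|\eta\|^2/2}\int_{[0,1]^3}c_\eta(z_{r,y})\,\dd y .
\]
For fixed $r$, Theorem \ref{thm:main}(b) applies to $\proj\psi\otimes\varsigma_{\eps,r}$, with $\nu=0$. For $r=1/j$ we can therefore choose $\eps_j<1/j$ such that $f(\eps_j)\ge\|m_r\|^2$ and such that, for $|t|\le j$, the reduced particle state is within $1/j$ of
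\[
\int_{[0,1]^3}\proj{e^{-ith_{r,y}}\psi}\,\dd y .
\]
Let $\Gamma_{\eps_j}=\proj\psi\otimes\varsigma_{\eps_j,1/j}$. By \eqref{invisible}, $\Gamma_{\eps_j}\to\proj\psi\delta_0$. On the other hand, in trace norm,
\[
\tr_\KK\Gamma_{\eps_j}(t)\longrightarrow\int_{[0,1]^3}\proj{e^{-ith_y}\psi}\,\dd y .
\]

Suppose that this limit equals the pure state $\widehat\mm_t(0)=\proj{e^{it\Delta}\psi}$ for all $t$. The integrand is continuous in $y$, so for fixed $y$ we get $e^{-ith_y}\psi=c(t)e^{it\Delta}\psi$ for all $t$, with a scalar $c(t)$. Pairing with a function in $C_c^\infty(\R^3\setminus\{y\})$ not orthogonal to $\psi$ shows that $c$ is differentiable at $0$. Hence $\psi\in D(h_y)$, which contradicts $\psi(y)\ne0$.
\end{proof}

\subsection{The Error Bound}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Fix $\eps$, and replace $\nu$ by $\nu_\eps$ in the effective dynamics. With $J$ and $Z$ as in \S\ref{sec:analysis}, let $U^n$ and $\widetilde U$ be the propagators of $\Ko+V^n(t)$ and $\Ko+\cV_t(Z)$. In the interaction picture with respect to $\Ko$, both are given by Dyson series. These converge on vectors with finitely many bosons, which justifies the Duhamel formulas below. The series also show that $\widetilde U(t)=\cU_t(Z)$, and that $U^n(t)\to U_\eps(t)$ strongly as $n\to\infty$.

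The difference $\cV_t(Z)-V^n(t)$ is a field operator of the auxiliary modes. Therefore
\[
S_t=\cV_t(Z)J-JV^n(t)\qquad\text{satisfies}\qquad J^*S_t=0,\quad\|S_t\|\le\sqrt\eps L .
\]
Let $D(t)=\widetilde U(t)J-JU^n(t)$. Duhamel's formula gives
\[
D(t)=-i\int_0^t\widetilde U(t,s)S_sU^n(s)\,\dd s,\qquad J^*D(t)=-i\int_0^tU^n(t,s)S_s^*\widetilde U(s)J\,\dd s .
\]
Since $S_s^*\widetilde U(s)J=S_s^*D(s)$, we conclude that
\[
\|D(t)\|\le\sqrt\eps L|t|,\qquad\|J^*D(t)\|\le\tfrac12\eps L^2t^2 .
\]

Let $\zeta=\PP_ne^{it\nu_\eps\omega}\eta$ and $X=\mathcal B\otimes c_\zeta(Z)$, where $\mathcal B\in\BB(\HH)$ has norm at most $1$. For $X$ and for its adjoint,
\[
\|(1-JJ^*)XJ\|\le(1-e^{-\eps\|\zeta\|^2})^{1/2}\le\sqrt\eps\|\eta\| .
\]
We expand
\[
J^*\widetilde U^*X\widetilde UJ-U^{n*}J^*XJU^n=D^*XJU^n+U^{n*}J^*XD+D^*XD,
\]
and insert $1=JJ^*+(1-JJ^*)$ next to $D$ in the first two terms. The norm of the right side is at most
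\[
2\big(\tfrac12\eps L^2t^2+\eps L|t|\|\eta\|\big)+\eps L^2t^2=2\eps L|t|\big(L|t|+\|\eta\|\big).
\]
In the state $\Gamma_\eps$, the first operator on the left has expectation $\tr[\mathcal B\,\widehat\qq^{\,n}_{\eps,t}(\eta)]$. By \eqref{AW}, the expectation of the second tends to $e^{-\eps\|\eta\|^2/2}\tr[\mathcal B\,\widehat{\Gamma_\eps(t)}(\eta)]$ as $n\to\infty$, uniformly in $\mathcal B$. This proves \eqref{rate}.

For optimality take $N=1$, $\Ko=0$ and $\lambda(x)=\pm\lambda_0$ on two complementary half-spaces, so that $L=\|\lambda_0\|$. Let the field be in the vacuum, and let the particle be in a pure state with equal weight on the two half-spaces. Put $\zeta_t=\int_0^te^{is\nu_\eps\omega}\lambda_0\,\dd s$. Up to a common phase, $U_\eps(t)=W_\eps(\mp\zeta_t)$ on the two half-spaces.

The off-diagonal blocks of the particle state are thus multiplied by $e^{-2\eps\|\zeta_t\|^2}$ in the microscopic evolution. In the evolution of the Husimi measure the factor is $e^{-4\eps\|\PP_n\zeta_t\|^2}$. At $\eta=0$ the left side of \eqref{rate} therefore equals
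\[
e^{-2\eps\|\zeta_t\|^2}-e^{-4\eps\|\zeta_t\|^2}.
\]
This is asymptotic to $2\eps L^2t^2$ as $t\to0$. If $\nu(\eps)=1$ and $t=\tau\eps^{-1/2}$ with $\tau\ne0$, it tends to $e^{-2L^2\tau^2}-e^{-4L^2\tau^2}>0$ as $\eps\to0$.
\end{proof}

\end{document}
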